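# A short elementary proof that spaces with an unconditional decomposition support chaotic, frequently hypercyclic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Rosa, Frerick, Grivaux and Peris proved that every separable complex Banach space with an unconditional Schauder decomposition supports a chaotic, frequently hypercyclic operator. We give a self-contained proof in three short lemmas. It works directly on the given space and uses no measure theory, no ergodic theory and no earlier result from linear dynamics. In a separate section we show that the same operator is ergodic for a Gaussian measure of full support.

## 1. Introduction

Let $T$ be a bounded operator on a separable Banach space $X$. It is *frequently hypercyclic* if there is $x\in X$ such that $\{t\ge 0: T^tx\in V\}$ has positive lower density for every nonempty open set $V$. It is *chaotic* if it has a dense orbit and its periodic vectors are dense.

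An *unconditional Schauder decomposition* of $X$ is a sequence $(X_n)_{n\ge0}$ of nonzero closed subspaces such that every $x\in X$ is uniquely an unconditionally convergent sum $\sum x_n$ with $x_n\in X_n$. We use only the standard fact that, for every bounded scalar sequence $(\lambda_n)$, the *diagonal operator* $\sum x_n\mapsto\sum\lambda_nx_n$ is bounded. In particular, the coordinate projections are bounded.

**Theorem** (de la Rosa, Frerick, Grivaux and Peris [4]). *Every separable complex Banach space with an unconditional Schauder decomposition supports an operator that is frequently hypercyclic and chaotic. It can be taken to be a nuclear perturbation of a diagonal operator with unimodular coefficients.*

### Previous proofs

The simplest proof I know of is the original one [4]. It constructs a diagonal operator plus a weighted shift on a Hilbert space, together with a Cantor set of eigenvalues. It proves that infinitely many series of eigenvectors converge and are continuous on that set. It then applies the theorem of Bayart and Grivaux [1] on perfectly spanning eigenvectors, and transfers the result to $X$ through biorthogonal systems. Frequent hypercyclicity itself comes from the cited theorem, which rests on ergodic Gaussian measures and Birkhoff's theorem.

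Grivaux [7] extended that theorem to Banach spaces, using random Steinhaus series and Birkhoff's theorem. She obtained a second route to the result, and remarks that the proof in [4] is much simpler. Bayart and Matheron [3] later extended the Gaussian approach to all separable complex Banach spaces.

### What is new

The theorem is not new. The contribution is a proof that simplifies both the construction and the dynamical argument.

* **The operator** is given by one formula on $X$. Each summand $X_n$ is used to place a new eigenvector next to an old one. All the eigenvectors used are finitely supported, so no Cantor set, eigenvector field or transference is needed.
* **Frequent hypercyclicity** is proved by counting. Averages of nearby eigenvectors give periodic orbits that pass near any prescribed point but are small on average. A sum of such orbits, each started at a suitable time, is frequently hypercyclic. This replaces the theorems of [1], [3] and [7].

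Several ingredients have precedents. Using a nuclear perturbation of a diagonal operator whose coefficients are clustered roots of unity is the idea of [4]. Property $(*)$ below is an analogue, for roots of unity, of assumption (H) in [7]. The averaging in Lemma 2 is a deterministic version of the splitting of coefficients in [7, §3]. Grivaux, Matheron and Menet [8] also obtain frequent hypercyclicity from periodic vectors, through a different criterion. The choice of starting time in Lemma 3 is the classical cycle lemma argument (cf. [5]). No result of these papers is assumed.

Section 2 is the entire proof of the Theorem. Section 3, which that proof does not use, recovers the additional statement of [4] about Gaussian measures.

## 2. Proof of the Theorem

Consider the following property of an operator $T$.

> $(*)$ There is a countable set $U$ of eigenvectors of $T$, with dense linear span, whose eigenvalues are roots of unity, such that each $u\in U$ is the limit of a sequence in $U$ with pairwise distinct eigenvalues.

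### The operator

**Lemma 1.** *If $X$ is as in the Theorem, some nuclear perturbation $T$ of a diagonal operator with unimodular coefficients satisfies $(*)$.*

*Proof.* For $n\ge1$ choose $e_n\in X_n$ with $\|e_n\|=1/n$. Choose $f_n\in X^*$ with $f_n(e_n)=1$ and $f_n=0$ on $X_m$ for $m\ne n$. For $n\ge 0$ let $A_n$ be a countable dense subset of $X_n\setminus\{0\}$, containing $e_n$ if $n\geq1$.

List $\bigcup_n A_n$ as $a_1,a_2,\dots$ so that every element occurs infinitely often and $a_n\in A_{p(n)}$ with $p(n)<n$. (Take any list in which every element occurs infinitely often, and replace each term violating $p(n)<n$ by an element of $A_0$.)

Define maps $S_n:X_n\to X_0+\dots+X_n$ recursively by
$$
S_0x=x,\qquad S_nx=x+f_n(x)\,v_n,\quad\text{where } v_n=S_{p(n)}a_n .
$$
The $X_n$-component of $S_nx$ is $x$, so $S_nx\neq0$ when $x\ne0$. Since roots of unity are dense in the circle, we can successively choose distinct roots of unity $\lambda_0,\lambda_1,\dots$ with
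$$
|\lambda_n-\lambda_{p(n)}|\,\|f_n\|\,\|v_n\|\le 2^{-n}\qquad(n\ge1).
$$
Let $D$ be the diagonal operator with coefficients $\lambda_n$, and put
$$
Tx=Dx+\sum_{n\ge1}(\lambda_n-\lambda_{p(n)})\,f_n(x)\,v_n .
$$
Then $T-D$ is nuclear.

We claim that $TS_nx=\lambda_nS_nx$ for $x\in X_n$. This is clear for $n=0$. For $n\ge1$, induction gives $Tv_n=\lambda_{p(n)}v_n$, so
$$
TS_nx=\lambda_nx+(\lambda_n-\lambda_{p(n)})f_n(x)v_n+\lambda_{p(n)}f_n(x)v_n=\lambda_nS_nx .
$$

Let $U=\bigcup_n S_n(A_n)$. Its span contains $A_0$, and it contains each $a\in A_n$ for $n\ge1$, because $a=S_na-f_n(a)v_n$. So the span is dense. Each $u\in U$ equals $v_n$ for infinitely many $n$. For these $n$, the vector $S_ne_n=u+e_n$ lies in $U$, has eigenvalue $\lambda_n$, and is at distance $1/n$ from $u$. ∎

### Periodic orbits that are small on average

For a vector $y$ with $T^qy=y$, put
$$
M(y)=\frac1q\sum_{t=0}^{q-1}\|T^ty\| .
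$$
This does not depend on which period $q$ is used. Hence $M$ is a seminorm on the linear space of periodic vectors.

**Lemma 2.** *If $T$ satisfies $(*)$, then every $x\in X$ is a limit of periodic vectors $y_k$ with $M(y_k)\to0$.*

*Proof.* The vectors $x$ with this property form a closed linear subspace, so it suffices to treat $x=u\in U$. Take $u_j\to u$ in $U$ with distinct eigenvalues $\mu_j$. The vectors $y_k=(u_1+\dots+u_k)/k$ are periodic and tend to $u$, and
$$
T^ty_k=\frac1k\sum_{j=1}^k\mu_j^t\,(u_j-u)+\Big(\frac1k\sum_{j=1}^k\mu_j^t\Big)u .
$$
The sequences $(\mu_j^t)_t$, $1\le j\le k$, are orthonormal for the average over a common period. So the scalar multiplying $u$ in the last term has mean square modulus $1/k$. By the Cauchy–Schwarz inequality,
$$
M(y_k)\le\frac1k\sum_{j=1}^k\|u_j-u\|+\frac{\|u\|}{\sqrt k}\longrightarrow0 .\qquad ∎
$$

### Adding up periodic orbits

**Lemma 3.** *Let $T$ be a bounded operator on a separable Banach space. Suppose that every vector is a limit of periodic vectors $y_k$ with $M(y_k)\to0$. Then $T$ is frequently hypercyclic and chaotic.*

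*Proof.* For any vector $x$, put
$$
M^*(x)=\sup_{N\ge1}\frac1N\sum_{t=0}^{N-1}\|T^tx\|\in[0,\infty].
$$
Then $\|x\|\le M^*(x)$, and $M^*(\sum x_k)\le\sum M^*(x_k)$ for every convergent series.

*Claim. Given a periodic vector $s$, an open ball $B$ and $\varepsilon>0$, there is a periodic vector $s'$ whose orbit meets $B$ and which satisfies $M^*(s'-s)<\varepsilon$.*

Let $q$ be a period of $s$. By hypothesis there is a periodic $y$ with $s+y\in B$ and $qM(y)<\varepsilon$. The sequence
$$
\sigma_N=\sum_{t=0}^{N-1}\big(\|T^ty\|-M(y)\big)
$$
is periodic. Choose $r$ to maximize $\sigma_r$ among the nonnegative multiples of $q$. For every $N\geq 1$, the inequality $\sigma_{r+qN}\le\sigma_r$ gives
$$
\sum_{t=0}^{N-1}\|T^{r+t}y\|\le\sum_{t=0}^{qN-1}\|T^{r+t}y\|\le qN\,M(y).
$$
Hence $M^*(T^ry)\le qM(y)<\varepsilon$. The vector $s'=T^r(s+y)=s+T^ry$ lies on the periodic orbit through $s+y\in B$. This proves the claim.

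By separability, there are open balls $B_j=B(c_j,\rho_j)$, $j\ge1$, such that every nonempty open set contains some $B(c_j,2\rho_j)$. Start with a periodic vector $s_1\in B_1$, of period $q_1$. Using the claim, choose successively periodic vectors $s_k$, of periods $q_k$, such that the orbit of $s_k$ meets $B_k$ and
$$
M^*(s_k-s_{k-1})\le2^{-k}\min_{j<k}\frac{\rho_j}{q_j}\qquad(k\ge2).
$$
Then $(s_k)$ converges in norm to a vector $x$, and
$$
M^*(x-s_j)\le\frac{\rho_j}{2q_j}\qquad(j\ge1).
$$

Fix $j$ and consider the times $0\le t<N$. At least $\lfloor N/q_j\rfloor$ of them satisfy $T^ts_j\in B_j$. By the last inequality, at most $N/(2q_j)$ of them satisfy $\|T^t(x-s_j)\|\ge\rho_j$. Therefore $\{t:T^tx\in B(c_j,2\rho_j)\}$ has lower density at least $1/(2q_j)$.

So $T$ is frequently hypercyclic. Its periodic vectors are dense by hypothesis, so it is also chaotic. ∎

Lemmas 1, 2 and 3 together prove the Theorem.

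## 3. Supplement: the Gaussian measure

It is also shown in [4] that the operator can be chosen ergodic for a non-degenerate invariant Gaussian measure. Our operator has this property too. The method is the standard one [1, 2, 3, 6], and I claim no novelty for it.

We use two textbook facts about a Borel probability measure $m$ on a separable Banach space. The functions $\chi_\varphi=\exp(i\operatorname{Re}\varphi)$, $\varphi\in X^*$, span a dense subspace of $L^2(m)$, and their integrals determine $m$.

**Proposition.** *An operator $T$ satisfying $(*)$ is ergodic with respect to an invariant Gaussian measure of full support.*

*Proof.* **A tree of eigenvectors.** Write $U=\{u_1,u_2,\dots\}$ and $\Omega=\{1,2,\dots\}\times\{0,1\}^{\mathbb N}$. A *word of level* $k\ge0$ is a sequence $w=(j,\epsilon_1,\dots,\epsilon_k)$ with $j\geq1$ and $\epsilon_l\in\{0,1\}$. Let $[w]\subset\Omega$ be the corresponding cylinder.

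To each word $w$ of level $k$ we attach a vector $u_w\in U$ and a closed disc $\Delta_w$. The disc is centred at the eigenvalue of $u_w$ and has radius in $(0,2^{-k}]$. At level $0$ take the vectors $u_j$ and discs of radius $1$.

Given $u_w$ and $\Delta_w$, put $u_{w0}=u_w$. Choose $u_{w1}\in U$ with $\|u_{w1}-u_w\|\le4^{-k}$ and with a different eigenvalue lying in the interior of $\Delta_w$. This is possible by $(*)$, since convergence of eigenvectors to a nonzero vector forces convergence of their eigenvalues. Then choose $\Delta_{w0}$ and $\Delta_{w1}$ disjoint and contained in $\Delta_w$.

Limits along branches give continuous maps $E:\Omega\to X$ and $\mu:\Omega\to\{|z|=1\}$ with $TE=\mu E$ and $U\subset E(\Omega)$. The map $\mu$ is injective on each $[j]$, so its fibres are countable.

**The measure.** Put $\gamma_j=2^{-j}/(\|u_j\|+2)$. Let $\nu$ be the finite measure on $\Omega$ with $\nu([j,\epsilon_1,\dots,\epsilon_k])=\gamma_j^2\,2^{-k}$. It has full support and no atoms. We have
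$$
E=\sum_j\mathbf 1_{[j]}\,u_j+\sum_w\mathbf 1_{[w1]}\,(u_{w1}-u_w).
$$
Write this as $\sum_l h_lz_l$, where the $h_l$ are the indicator functions and $z_l\in X$. Then
$$
\sum_l\|h_l\|_{L^2(\nu)}\|z_l\|\le\sum_j\gamma_j\Big(\|u_j\|+\sum_{k\ge0}2^k4^{-k}\Big)=1 .
$$
Let $W$ be the linear isometry that sends an orthonormal basis of $L^2(\nu)$ to independent standard complex Gaussian variables. The series $G=\sum_lW(h_l)z_l$ converges absolutely almost surely, and $\varphi(G)=W(\varphi\circ E)$ almost surely for each $\varphi\in X^*$. So the law $m$ of $G$ is Gaussian, and
$$
\int\chi_\varphi\,dm=\exp\big(-\tfrac14\|\varphi\circ E\|_{L^2(\nu)}^2\big).\tag{1}
$$
Since $TE=\mu E$ and $|\mu|=1$, formula (1) shows that $m$ is $T$-invariant.

**Full support.** Let $Z$ be the support of $m$, and let $G'$ be an independent copy of $G$. If $|a|^2+|b|^2=1$, then $aG+bG'$ has law $m$ by (1). Hence $aZ+bZ\subset Z$. Taking the same vector twice gives $cZ\subset Z$ for $|c|\le\sqrt2$, and by iteration for all $c\in\mathbb C$. It follows that $Z$ is a closed linear subspace.

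If $\varphi\in X^*$ vanishes on $Z$, then $\varphi\circ E=0$ almost everywhere by (1), and hence everywhere by continuity. So $\varphi$ vanishes on $U$, and $\varphi=0$. Thus $Z=X$.

**Ergodicity.** Fix $\varphi,\psi\in X^*$. Put $h=(\varphi\circ E)\,\overline{(\psi\circ E)}\in L^1(\nu)$ and $b_t=\int\mu^th\,d\nu$. Applying (1) to $\varphi\circ T^t-\psi$ gives
$$
\int(\chi_\varphi\circ T^t)\,\overline{\chi_\psi}\,dm=e^{(\operatorname{Re}b_t)/2}\int\chi_\varphi\,dm\int\overline{\chi_\psi}\,dm .
$$
The fibres of $\mu$ are $\nu$-null, so $\mu(\omega)\ne\mu(\omega')$ for almost every pair $(\omega,\omega')$. By dominated convergence,
$$
\frac1N\sum_{t<N}|b_t|^2=\iint\frac1N\sum_{t<N}\big(\mu(\omega)\overline{\mu(\omega')}\big)^t\,h(\omega)\overline{h(\omega')}\,d\nu(\omega)\,d\nu(\omega')\longrightarrow0 .
$$
Since $(b_t)$ is bounded, $e^{(\operatorname{Re}b_t)/2}$ tends to $1$ in Cesàro mean. Thus
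$$
\frac1N\sum_{t<N}\int(F\circ T^t)\,\overline H\,dm\longrightarrow\int F\,dm\int\overline H\,dm
$$
for $F=\chi_\varphi$ and $H=\chi_\psi$. By linearity and density, the same holds for all $F,H\in L^2(m)$. Taking $F=H=\mathbf 1_A$ for an invariant Borel set $A$ gives $m(A)=m(A)^2$. So $T$ is ergodic. ∎
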